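# A short proof of the sharp entropy–transport inequalities on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fradelizi, Gozlan and Zugmeyer gave direct proofs of two sharp entropy–transport inequalities for log-concave measures on the line, and deduced the one-dimensional functional Mahler inequalities. We give a simpler proof. Cut the two densities at the same quantile, apply Jensen's and Young's inequalities on each piece, and integrate the logarithm of the result. The proof uses no coupling, no correlation inequality and no log-concavity.

## 1. The theorem and earlier proofs

Let $\mathcal F$ be the set of proper lower semicontinuous convex functions $f:\mathbb R^n\to\mathbb R\cup\{+\infty\}$, and let $f^*(y)=\sup_x\,(x\cdot y-f(x))$. Following [FGZ], the maximal correlation of two probability measures with finite first moments is

$$\mathcal T(\mu,\nu)=\inf_{f\in\mathcal F}\Big\{\int f\,d\mu+\int f^*\,d\nu\Big\}.$$

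Let $p\in W^{1,1}(\mathbb R^n)$ be a probability density. On the line, this means that $p$ is absolutely continuous and $p'\in L^1$. Put $H(p)=\int p\log p$, and let $\nu_p$ be the law of $-\nabla p/p$ under $p\,dx$. Since $\nabla p=0$ almost everywhere on $\{p=0\}$, this law is centered and has first absolute moment $\int|\nabla p|<\infty$.

When $p=e^{-V}$ with $V\in\mathcal F$, the law $\nu_p$ is the *moment measure*, the image of $p\,dx$ under $\nabla V$. Such a log-concave density is *essentially continuous* if it vanishes $\mathcal H^{n-1}$-almost everywhere on the boundary of its support. The inequality $\mathrm{ET}_n(c)$ states that

$$H(p)+H(q)\le \mathcal T(\nu_p,\nu_q)-n\log(ce^2)$$

for all essentially continuous log-concave densities $p,q$. Its restriction to even densities is $\mathrm{ET}_{n,s}(c)$.

The main theorem of [FGZ] (Theorems 3.4 and 3.7 there) says that $\mathrm{ET}_1(e)$ and $\mathrm{ET}_{1,s}(4)$ hold and are sharp. On the line, an essentially continuous log-concave density is continuous, unimodal, and locally Lipschitz inside its support. It therefore lies in $W^{1,1}$, and the following statement contains that theorem.

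**Theorem 1.** *Let $p,q\in W^{1,1}(\mathbb R)$ be probability densities, and let $T=\mathcal T(\nu_p,\nu_q)$. Then $T\in(0,\infty]$ and*

$$H(p)+H(q)\le \log T-2\le T-3. \tag{a}$$

*If $p$ is even, then*

$$H(p)+H(q)\le \log (T/4)-1\le T-2-\log 4. \tag{b}$$

*The constants $3$ and $2+\log4$ are optimal, even among continuous log-concave densities, and in (b) even when both densities are even.*

### Earlier proofs

I know of three routes to the log-concave case.

1. Fradelizi and Meyer [FM1, FM2, FM3] proved that $\int e^{-V}\int e^{-V^*}\ge e$ on the line, with $4$ in place of $e$ for even $V$. Gozlan [G] proved that these inequalities are equivalent to $\mathrm{ET}_1(e)$ and $\mathrm{ET}_{1,s}(4)$. His proof uses the variational characterization of moment measures due to Cordero-Erausquin–Klartag and Santambrogio.

2. The proof in [FGZ] is direct, and is the simplest I know. It bounds $T$ below by the monotone coupling, reduces to an inequality for two concave functions on $[0,1]$, and applies Chebyshev's correlation inequality. For the constant $e$, it then linearizes the logarithm, exchanges two integrals, and uses a separate weighted inequality (Lemma 3.9 there). That lemma needs a second application of Chebyshev's inequality, with weight $1-\log(2-2t)$, and two integrations by parts.

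3. Two 2026 preprints of OpenAI [O1, O2] present proofs of the Mahler conjectures in every dimension. Through [FM2] and [G], these give the entropy–transport inequalities in every dimension. As a route to Theorem 1, this is far longer than the other two.

### What is new

The contribution is the proof in Section 2. Its key step is the pointwise estimate

$$p(x_t)\,q(y_t)\le t(1-t)\,T,$$

where $x_t$ and $y_t$ are the $t$-quantiles of $p$ and $q$. This estimate comes directly from the definition of $\mathcal T$, and (a) is the integral of its logarithm. It replaces the coupling lemma, the concavity argument, both uses of Chebyshev's inequality and the weighted lemma of [FGZ]. It also makes log-concavity unnecessary.

Several ingredients have precedents. Combining Jensen's and Young's inequalities on one cell is the functional form of an argument of Meyer [M]; see [FM2], [FN, §3] and [FGZ, §4]. The quantile formula for entropy, the weight $t(1-t)$, the limiting extremizers, and the remark that one even density suffices all appear in [FGZ]. Gozlan [G] noted that the logarithmic and linear forms of the inequalities are equivalent by scaling.

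## 2. Proof of Theorem 1

We state the only lemma in $\mathbb R^n$, since the proof is the same.

**Lemma 2.** *Let $p,q\in W^{1,1}(\mathbb R^n)$ be probability densities. Let $(A_k)$ and $(B_k)$ be finite measurable partitions of $\mathbb R^n$ with $\int_{A_k}p=\int_{B_k}q=m_k>0$. Then*

$$\mathcal T(\nu_p,\nu_q)\ge\sum_k\frac1{m_k}\Big(\int_{A_k}\nabla p\Big)\cdot\Big(\int_{B_k}\nabla q\Big).$$

*Proof.* The mean of $-\nabla p/p$ on $A_k$, with respect to $p\,dx/m_k$, is $a_k=-m_k^{-1}\int_{A_k}\nabla p$. Define $b_k$ in the same way from $q$ and $B_k$. For every $f\in\mathcal F$, Jensen's inequality on each cell and Young's inequality $f(a)+f^*(b)\ge a\cdot b$ give

$$\int f\,d\nu_p+\int f^*\,d\nu_q\ \ge\ \sum_k m_k\big(f(a_k)+f^*(b_k)\big)\ \ge\ \sum_k m_k\,a_k\cdot b_k. \qquad\blacksquare$$

Now let $n=1$. The densities $p,q$ are continuous, bounded, and tend to $0$ at $\pm\infty$. For $0<t<1$, let $x_t$ and $y_t$ be the least points with $\int_{-\infty}^{x_t}p=\int_{-\infty}^{y_t}q=t$, and set

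$$K(t)=p(x_t)\,q(y_t).$$

If $t$ is uniform on $(0,1)$, then $x_t$ has density $p$ and $y_t$ has density $q$. Hence $K>0$ almost everywhere, and

$$H(p)+H(q)=\int_0^1\log K(t)\,dt\ \in[-\infty,\infty).$$

**Proof of (a).** Cut the line at $x_t$ for $p$, and at $y_t$ for $q$. The two pieces have masses $t$ and $1-t$. The integrals of $p'$ over them are $p(x_t)$ and $-p(x_t)$, and likewise for $q$. Lemma 2 gives

$$T\ \ge\ \frac{K(t)}{t}+\frac{K(t)}{1-t}=\frac{K(t)}{t(1-t)}.$$

Thus $T>0$, and

$$H(p)+H(q)\le\int_0^1\log\big(t(1-t)T\big)\,dt=\log T-2\le T-3. \qquad\blacksquare$$

**Proof of (b).** For $t<1/2$, cut at the quantiles of orders $t$ and $1-t$. Since $p$ is even, $p'$ has integral zero over the middle piece. (If a quantile is not unique, $p$ vanishes at every choice of it, so the choice does not matter.) Lemma 2 gives

$$T\ \ge\ \frac{K(t)+K(1-t)}{t}\ \ge\ \frac2t\sqrt{K(t)K(1-t)}.$$

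Therefore

$$H(p)+H(q)=\int_0^{1/2}\log\big(K(t)K(1-t)\big)\,dt\le 2\int_0^{1/2}\log\frac{tT}{2}\,dt=\log\frac T4-1.$$

The second inequality in (b) is again $\log T\le T-1$. $\blacksquare$

**Sharpness.** Fix $0<\varepsilon<1$. All four densities below are continuous and log-concave.

For (a), put $b=1/(1-\varepsilon)$ and take

$$p(x)=\min(e^{x/\varepsilon},e^{-bx}),\qquad q(x)=p(-x).$$

Then $H(p)=H(q)=-1$. The centered laws $\nu_p$ and $\nu_q$ are carried by $(-\infty,b]$ and $[-b,\infty)$ respectively. Let $f(u)=-bu$ for $u\le b$, and $f=+\infty$ elsewhere. Then $f^*(v)=b(v+b)$ for $v\ge-b$, so $T\le b^2$. Hence $H(p)+H(q)-T\ge-2-b^2$, which tends to $-3$ as $\varepsilon\to0$.

For (b), take

$$p(x)=\tfrac12e^{-|x|},\qquad q(x)=\tfrac12e^{-(|x|-1+\varepsilon)_+/\varepsilon}.$$

Then $H(p)=-1-\log2$ and $H(q)=-\varepsilon-\log 2$. Let $f=0$ on $[-1,1]$, and $f=+\infty$ elsewhere. Since $\nu_p$ is carried by $\{-1,1\}$ and $f^*(v)=|v|$, we get $T\le\int|q'|=1$. Hence $H(p)+H(q)-T\ge-2-\log4-\varepsilon$.

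This completes the proof of Theorem 1. $\blacksquare$

*Remark.* Definition 1.1 of [FGZ] phrases symmetry in terms of the moment measures. That reading is also covered. Suppose $p=e^{-V}$ is log-concave and $\nu_p$ is symmetric. The function $\sigma(t)=V'(x_t)$ is nondecreasing and has law $\nu_p$, so $\sigma(1-t)=-\sigma(t)$ almost everywhere. Hence $\int_{x_t}^{x_{1-t}}p'=-\int_t^{1-t}\sigma=0$, which is all that the proof of (b) uses.

## 3. The inverse Santaló inequalities

The paper [FGZ] also proves that entropy–transport inequalities imply inverse Santaló inequalities, and it reproves the unconditional case of the latter. For completeness we prove both results here. Theorem 1 does not depend on this section. The ideas are those of [FGZ] and [FM2], with shorter approximation and integration-by-parts steps.

Put $Z(V)=\int e^{-V}$ and $P(V)=Z(V)Z(V^*)$.

**Theorem 3.** *Let $V\in\mathcal F$ be a function on $\mathbb R^n$ with $Z(V)>0$ and $Z(V^*)>0$.*

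1. *If $\mathrm{ET}_n(c)$ holds, or if $\mathrm{ET}_{n,s}(c)$ holds and $V$ is even, then $P(V)\ge c^n$.*
2. *If $n=1$, then $P(V)\ge e$. If in addition $V$ is even, then $P(V)\ge4$.*
3. *If $V$ is unconditional, that is, even in each coordinate, then $P(V)\ge4^n$.*

*Proof.* We may assume that both integrals are finite. We use two standard facts. First, $V^{**}=V$. Second, a convex function $W$ with $0<Z(W)<\infty$ satisfies $W(x)\ge a|x|-b$ for some $a>0$ and $b\in\mathbb R$ [BGVV, Lemma 2.2.1].

**Reduction to finite $V$ and $V^*$.** For $0<\varepsilon\le1$, let $V_\varepsilon=V+\varepsilon|x|^2$. This function has the same sign symmetries as $V$. Its conjugate is finite everywhere, because $V$ is bounded below.

As $\varepsilon\downarrow0$, we have $V_\varepsilon\downarrow V$ and, exchanging two suprema, $(V_\varepsilon)^*\uparrow V^*$. A bound $V^*(y)\ge a|y|-b$ gives $V\le b$ on $\{|x|\le a\}$, and hence $(V_\varepsilon)^*(y)\ge a|y|-b-a^2$. By dominated convergence, $P(V_\varepsilon)\to P(V)$.

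So we may assume that $V^*$ is finite. Since $P(V^*)=P(V)$, we may instead assume that $V$ is finite. A second use of the approximation then makes both finite.

**An identity.** Let $p=e^{-V}/Z(V)$ and $q=e^{-V^*}/Z(V^*)$. The function $\sqrt p$ is locally Lipschitz and decays exponentially. On each line parallel to an axis it is unimodal, so its variation there is twice its maximum. Thus $\nabla\sqrt p\in L^1$. Since $(1+|x|)\sqrt p$ is bounded, $(1+|x|)\nabla p\in L^1$.

Integrating by parts in each coordinate now gives $\int (x\cdot\nabla V)\,p=n$. As $V^*(\nabla V)=x\cdot\nabla V-V$ almost everywhere, we get $\int V^*d\nu_p=n-\int Vp$. The same holds for $q$, with $V$ and $V^*$ exchanged. Taking $f=V^*$ in the definition of $\mathcal T$, we obtain

$$\mathcal T(\nu_p,\nu_q)\ \le\ \tau(V):=2n-\int Vp-\int V^*q\ =\ 2n+H(p)+H(q)+\log P(V). \tag{$*$}$$

**Parts 1 and 2.** The entropy–transport inequality for the pair $p,q$, combined with $(*)$, gives $\log P(V)\ge n\log c$. This is part 1. Part 2 follows from part 1 and Theorem 1.

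**Part 3.** We use induction on $n$, starting from $n=0$, where $P=1$. Let $V_i$ be the restriction of $V$ to $\{x_i=0\}$. As a function of $x_i$, the function $V$ is smallest at $0$. Hence $(V_i)^*$ is the restriction of $V^*$ to the same hyperplane.

Apply Lemma 2 to the $2^n$ orthants, each of mass $2^{-n}$. On the orthant with signs $(\epsilon_1,\dots,\epsilon_n)$, the integral of $\partial_ip$ is $-\epsilon_i2^{1-n}Z(V_i)/Z(V)$, and likewise for $q$. By $(*)$ and the induction hypothesis,

$$\tau(V)P(V)\ \ge\ 4\sum_{i=1}^nP(V_i)\ \ge\ n4^n.$$

This bound applies equally to $sV$ for every $s>0$. Since $(sV)^*(y)=sV^*(y/s)$, we have

$$G(s):=s^nP(sV)=s^{2n}\int e^{-sV}\int e^{-sV^*}.$$

Differentiating gives $G'(s)=s^{n-1}\tau(sV)P(sV)\ge n4^ns^{n-1}$. As $G>0$, integration over $(0,1)$ yields $P(V)=G(1)\ge4^n$. $\blacksquare$

The converse of part 1 is due to Gozlan [G]. It is quoted without proof in [FGZ], and is neither used nor reproved here.
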